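\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defi}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Agmon estimates for quantum graphs]
{A short proof of the Agmon estimates for quantum graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Harrell and Maltsev that an $L^2$
eigenfunction of a quantum graph remains in $H^1\cap L^\infty$ when it is
multiplied by the exponential of the classical action metric. The proof is one
integration by parts, in which the Agmon multiplier is replaced by its minimum
with a linear ramp. Their refinements for paths and for averages follow in a few
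lines each. The same estimate shows that the pointwise bound holds with no loss
in the exponent.
\end{abstract}

\keywords{Quantum graph, Agmon metric, exponential decay}

\maketitle

\section{Introduction}

This note concerns the decay at infinity of square-integrable solutions of
\begin{equation}\label{EVP}
-\psi''+V(x)\psi=E\psi
\end{equation}
on an infinite metric graph. The main theorem of Harrell and Maltsev \cite{HM}
says that, however the graph is connected, such a solution falls off at least at
the Liouville--Green rate familiar from the line. Our purpose is to prove this
theorem and its two refinements using only calculus on an interval.

In Agmon's method \cite{Agm} one multiplies \eqref{EVP} by $F^2\psi$, where $F$
is a rapidly growing \textbf{multiplier}, and integrates by parts. The algebra
takes one line. The work lies in justifying it, since $F\psi$ is not yet known to
be in $L^2$, and there are two standard ways to do so. The first caps $F$,
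multiplies it by a cutoff, estimates the resulting cross terms, and removes the
two approximations in turn; see \cite[Theorem 1.5]{Agm} and
\cite[\S7.1]{DaYa}. The second, used in \cite[Chapter 3]{HiSi} and \cite{MaZh},
conjugates the operator by bounded approximations of $F$. It requires $\psi$ to
have finite energy, and for a solution known only to be in $L^2$ this takes a
separate argument.

The proof in \cite{HM} is modeled on \cite{HiSi}. It uses a smooth cutoff near
the classically allowed region, a conjugation lemma and a commutator lemma, though
it keeps $F$ unbounded and does not estimate the contribution from infinity. A
condensed form of these lemmas, leading to explicit constants, is in
\cite[\S3]{HM2}. For decay rates in terms of the distance to the essential
spectrum we refer to \cite{AkPa}, and for discrete graphs to \cite{KePo,Ste}.

Here the cap and the cutoffs are all replaced by the single function
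\begin{equation}\label{g}
g=\min\bigl\{F,\ (R-|x|)_+\bigr\},
\end{equation}
where $|x|$ is the distance to a fixed point. It has compact support, so nothing
need be known about the energy of $\psi$. It is a minimum and not a product, so
there are no cross terms. Where it differs from $F$ its slope is at most $1$,
however large $F$ and $V$ may be, so the whole error is at most
$\|\psi\|_{L^2}^2$. The identity to which we apply $g$ is the usual one. Cutoffs
built from the distance function go back at least to Gaffney \cite{Gaf}, and test
functions that first rise exponentially and then fall are also familiar, for
instance from \cite{LiWa}. We have not found the choice \eqref{g} in the
literature.

We work in the setting of \cite{HM}; see \cite{BeKu} for background. The metric
graph $\Gamma$ is connected and has a root $0$, its vertices have finite degree,
and its edges have lengths in $[\ell_{\rm min},\infty]$ with $\ell_{\rm min}>0$.
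The potential $V$ is real and continuous, $E\in\R$, and we abbreviate
\[
q:=V-E .
\]
Let $\Gamma_0\subset\Gamma$ be a connected subgraph that is infinite, meaning not
compact. We write $|x|$ for the distance in $\Gamma_0$ from a fixed point, taken
to be $0$ when $\Gamma_0=\Gamma$. Each ball $\{|x|\le R\}$ is compact and meets
finitely many edges. The symbol $\liminf$ refers to $|x|\to\infty$, and the value
$+\infty$ is allowed. The space $\widetilde H^1$ consists of the functions that
are in $H^1$ on each edge and satisfy
$\|\phi\|_{H^1}^2:=\sum_e\int_e(|\phi'|^2+|\phi|^2)<\infty$. Those that are also
continuous at the vertices form $H^1$.

\begin{defi}
An \textbf{exterior eigenfunction} on $\Gamma_0$ is a continuous function
$\psi\in L^2(\Gamma_0)$ that solves \eqref{EVP} on every edge and satisfies the
Kirchhoff condition
\[
\partial\psi(v):=\sum_{e\subset\Gamma_0,\ e\sim v}\psi_e'(v^+)=0
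\]
at all but finitely many vertices $v$. The derivatives are taken in the direction
away from $v$.
\end{defi}

The exceptional vertices allow for the points where $\Gamma_0$ is attached to the
rest of $\Gamma$. We take $\psi$ to be real, as real and imaginary parts can be
treated separately. It may change sign. The basic estimate is as follows.

\begin{prop}\label{p:key}
Let $\psi$ be an exterior eigenfunction on $\Gamma_0$. Let $F>0$ be locally
Lipschitz on $\Gamma_0$, let $m\ge0$ be bounded and measurable, and suppose that
\begin{equation}\label{constraint}
(F')^2\le (q-m)_+F^2\quad\text{a.e.}
\end{equation}
Then
\begin{equation}\label{key}
\begin{split}
\int_{\Gamma_0}\Bigl(\bigl((F\psi)'\bigr)^2+m(F\psi)^2\Bigr)
\le{}&\int_{\Gamma_0}\Bigl(\psi^2+(m-q)_+(F\psi)^2\Bigr)\\
&+\sum_v F(v)^2\,|\psi(v)\,\partial\psi(v)| .
\end{split}
\end{equation}
\end{prop}

The multiplier in the main theorem comes from the following metric. Paths are
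taken without self-intersections. This does not affect the infimum, since loops
can be erased.

\begin{defi}
The \textbf{classical action metric} is
\[
\rho_a(x;E):=\inf_{P\text{ from }0\text{ to }x}\ \int_P (V-E)_+^{1/2}.
\]
\end{defi}

\begin{thm}[{\cite[Theorem 1.1]{HM}}]\label{t:main}
Let $\psi$ be an exterior eigenfunction on $\Gamma_0$, and assume that
$\liminf(V-E)>0$. Then for every $\delta>0$,
\[
e^{\rho_a(x;E+\delta)}\psi\in H^1(\Gamma_0)\cap L^\infty(\Gamma_0).
\]
\end{thm}

The arXiv text of \cite{HM}, to which our references point, has $E-\delta$ in
this theorem and in the two below. This is a slip of sign: the constraint on the
multiplier in \cite[Proposition 1.1]{HM} requires $E+\delta$. For the pointwise
bound, no shift is needed at all.

\begin{cor}\label{c:end}
Under the hypotheses of Theorem \ref{t:main},
$e^{\rho_a(x;E)}\psi\in L^\infty(\Gamma_0)$.
\end{cor}

Section \ref{s:line} shows that $e^{\rho_a(x;E')}\psi$ need not be in $L^2$ when
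$E'\le E$, and need not be bounded when $E'<E$. Thus we obtain each of the two
conclusions for every shift for which it is true. The bound with exponent
$\rho_a(x;E)$ in \cite[Theorem 3.1]{HM2} does not assume a gap between $V$ and
$E$, but carries an extra factor of order $|x|^{1/2}$. Related $L^2$ estimates
with the sharp exponent are known on manifolds \cite{LiWa} and on discrete graphs
\cite{HuLu}.

The two refinements in \cite{HM} record the additional decay caused by branching.
The first follows $\psi$ along one path.

\begin{defi}
Let $P\subset\Gamma_0$ be an infinite path, parametrized by arc length $t\ge0$.
At a vertex $v$ of $P$ put $p_v:=\psi'(v^+)/\psi'(v^-)$, where the derivatives are
with respect to $t$. Let $w(t)$ be the product of $1/p_v$ over the vertices before
$t$ at which $p_v$ is defined and positive. The \textbf{path multiplier} is
\[
F_P(t,E):=\sqrt{w(t)}\,\exp\int_0^t(V-E)_+^{1/2}.
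\]
\end{defi}

\begin{thm}[{\cite[Theorem 1.2]{HM}}]\label{t:path}
In addition to the hypotheses of Theorem \ref{t:main}, assume that $\psi'<0$ along
$P$ for all large $t$, one-sided derivatives included. Then for every $\delta>0$,
\[
F_P(t,E+\delta)\,\psi\in\widetilde H^1(P)\cap L^\infty(P).
\]
In particular, $\sqrt w\,e^{\rho_a(x;E+\delta)}\psi\in L^2(P)\cap L^\infty(P)$.
\end{thm}

The second concerns the mean of $\psi$ over the points at a given distance from
the root.

\begin{defi}
In a \textbf{regular braided graph} the vertices lie in generations at distances
$0=v_0<v_1<\cdots$ from the root. Every edge joins two consecutive generations
$j$ and $j+1$ and has length $v_{j+1}-v_j$. Every vertex of generation $j\ge1$ has
$a_j$ arriving and $b_j$ departing edges, and the root has degree $b_0$. For
$y\notin\{v_j\}$ the number of points with $|x|=y$ is therefore
$N(y)=b_0\prod_{0<v_j<y}b_j/a_j$. Given a measurable function $V_m$ on $\R^+$, set
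\[
\Psi(y):=\frac1{N(y)}\sum_{|x|=y}\psi(x),\qquad
F_{\rm ave}(y,E):=\sqrt{N(y)}\,\exp\int_0^y(V_m-E)_+^{1/2}.
\]
\end{defi}

Up to constant factors these are the averaged wave function and the multiplier
of \cite{HM}.

\begin{thm}[{\cite[Theorem 1.3]{HM}}]\label{t:ave}
Let $\psi$ be an exterior eigenfunction on a regular braided graph $\Gamma$.
Assume that $V(x)\ge V_m(|x|)$ and $\liminf(V_m-E)>0$. Then for every $\delta>0$,
\[
F_{\rm ave}(y,E+\delta)\,\Psi\in\widetilde H^1(\R^+)\cap L^\infty(\R^+),
\]
where $\R^+$ is regarded as a graph with vertices $v_j$.
\end{thm}

In \cite{HM} the first space is given as $H^1(\R^+)$. It has to be understood edge
by edge, because $F_{\rm ave}$ jumps whenever $a_j\ne b_j$; see Section
\ref{s:tree}.

Section \ref{s:basic} records three elementary facts, and Section \ref{s:proofs}
contains the proofs. Section \ref{s:case} gives the examples that justify the two
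corrections just made.

\section{Basic properties of eigensolutions and multipliers}\label{s:basic}

Since $\psi''=q\psi$ and $q$ is continuous, $\psi$ is $C^2$ on each edge up to its
endpoints. For any locally Lipschitz $g$, the product rule gives, almost
everywhere,
\begin{equation}\label{id}
(g^2\psi\psi')'=\bigl((g\psi)'\bigr)^2+\bigl(qg^2-(g')^2\bigr)\psi^2 .
\end{equation}

Next let $W\ge0$ be measurable and locally bounded, and let $\sigma(x)$ be the
infimum of $\int_P\sqrt W$ over paths from $0$ to $x$. By the triangle inequality,
$|\sigma(x)-\sigma(y)|\le\int_{[x,y]}\sqrt W$ for every segment $[x,y]$ of a closed
edge. Hence $F=e^\sigma$ is locally Lipschitz and
\begin{equation}\label{eik}
(F')^2\le WF^2\quad\text{a.e.}
\end{equation}

Finally, if $I$ is an interval of length at least $\ell$ and $\phi\in H^1(I)$, then
\begin{equation}\label{sob}
\sup_I\phi^2\le(1+\ell^{-1})\,\|\phi\|_{H^1(I)}^2 .
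\end{equation}
To see this, average the inequality
$\phi(x)^2\le\phi(y)^2+\int_I\bigl(\phi^2+(\phi')^2\bigr)$ over $y$ in a
subinterval of length $\ell$.

\section{Proofs of the Agmon estimates}\label{s:proofs}

\begin{proof}[Proof of Proposition \ref{p:key}]
The function $g$ in \eqref{g} is Lipschitz and compactly supported, and
$0\le g\le F$. Almost everywhere, either $g=F$ and $g'=F'$, or $g<F$ and
$|g'|\le1$. In both cases
\[
(g')^2\le(q-m)_+\,g^2+1 .
\]
Since $q-(q-m)_+=m-(m-q)_+$, the identity \eqref{id} gives
\[
\bigl((g\psi)'\bigr)^2+m(g\psi)^2\le\psi^2+(m-q)_+(F\psi)^2+(g^2\psi\psi')' .
\]
Integrate over $\Gamma_0$. The last term contributes
$-\sum_v g(v)^2\psi(v)\,\partial\psi(v)$, so the integral of the nonnegative left
side is at most the right side of \eqref{key}, for every $R$. On any given ball,
$g=F$ once $R$ is large. This proves \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
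By \eqref{eik}, the multiplier $F=e^{\rho_a(x;E+\delta)}$ satisfies
\begin{equation}\label{Fdelta}
(F')^2\le(q-\delta)_+F^2\quad\text{a.e.}
\end{equation}
Choose a constant $m$ with $0<m<\min\{\delta,\liminf q\}$. Then
\eqref{constraint} holds and $(m-q)_+$ has compact support, so the right side of
\eqref{key} is finite. As $F\psi$ is continuous, it belongs to $H^1(\Gamma_0)$.
Since $\Gamma_0$ is connected and unbounded, each of its points lies on a path of
length $1$. Applying \eqref{sob} on that path gives
$(F\psi)^2\le2\|F\psi\|^2_{H^1(\Gamma_0)}$ everywhere.
\end{proof}

This completes the proof of the main theorem. The argument applies to every
positive, locally Lipschitz $F$ that satisfies \eqref{Fdelta}, a fact we shall use
for Theorem \ref{t:ave}.

\begin{rem}
The equation entered only through the inequality $\psi\psi''\ge q\psi^2$, so
positive subsolutions are covered as well. The lower bound on the edge lengths has
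so far served only to ensure that balls meet finitely many edges.
\end{rem}

For the bound with $\delta=0$, we shift the energy only near the point where
$\psi$ is to be estimated.

\begin{proof}[Proof of Corollary \ref{c:end}]
Fix $c$ with $0<c<\min\{1,\liminf q\}$. Given $x_0\in\Gamma_0$, choose a path
$I\subset\Gamma_0$ of length $1$ containing $x_0$, and let $m=c$ on $I$ and $m=0$
elsewhere. Define $F=e^\sigma$ as in \eqref{eik} with $W=(q-m)_+$, so that
\eqref{constraint} holds. From $\sqrt{q_+}-\sqrt m\le\sqrt W\le\sqrt{q_+}$ we get
\[
\rho_a(x;E)-\sqrt c\le\sigma(x)\le\rho_a(x;E).
\]
The right side of \eqref{key} is therefore at most the number $C$ obtained from it
on replacing $F$ by $e^{\rho_a(x;E)}$ and $m$ by $c$. This number is finite and
independent of $x_0$. Thus $c\,\|F\psi\|_{H^1(I)}^2\le C$, and \eqref{sob} yields
$e^{2\rho_a(x_0;E)}\psi(x_0)^2\le2e^{2\sqrt c}\,C/c$.
\end{proof}

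On a path, the factors $1/p_v$ cancel the vertex terms, as observed in \cite{HM}.
No truncation is then needed, because the term at infinity has a favorable sign.

\begin{proof}[Proof of Theorem \ref{t:path}]
Let $F(t)=\exp\int_0^t(q-\delta)_+^{1/2}$ and $\phi=\sqrt w\,F\psi$. Take the
constant $m$ as in the proof of Theorem \ref{t:main}, and choose $t_0$, not a
vertex, such that $q\ge m$ and $\psi'<0$ on $[t_0,\infty)$. There $\psi$ is
strictly decreasing and square integrable, hence positive, and $w\psi'$ is
continuous by the definition of $p_v$. So $J:=wF^2\psi\psi'$ is continuous and
negative on $[t_0,\infty)$. Between vertices $w$ is constant, and \eqref{id} with
$g=F$ gives
\[
J'=(\phi')^2+\min\{q,\delta\}\,\phi^2\ge(\phi')^2+m\phi^2 .
\]
Hence $\int_{t_0}^T\bigl((\phi')^2+m\phi^2\bigr)\le J(T)-J(t_0)\le-J(t_0)$ for all
$T>t_0$, and $\phi\in\widetilde H^1(P)$. Applying \eqref{sob} on each edge, with
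$\ell=\ell_{\rm min}$, shows that $\phi$ is bounded. The last assertion follows
from $\rho_a(P(t);E+\delta)\le\rho_a(P(0);E+\delta)+\log F(t)$.
\end{proof}

In \cite{HM} the averaged estimate is deduced from the path estimate, by way of
positivity, monotonicity and a differential inequality for $\Psi$. None of these
is needed if one estimates first and averages afterwards.

\begin{proof}[Proof of Theorem \ref{t:ave}]
We have $\liminf q>0$, and the multiplier
\[
F(x)=\exp\int_0^{|x|}(V_m-E-\delta)_+^{1/2}
\]
satisfies \eqref{Fdelta}. Hence $\phi:=F\psi\in H^1(\Gamma)$. On
$I_j=(v_j,v_{j+1})$ the function $N$ is constant and
\[
\Phi:=F_{\rm ave}(\cdot,E+\delta)\,\Psi=N^{-1/2}\sum_e\phi_e ,
\]
where the sum runs over the $N$ edges joining generations $j$ and $j+1$, each
parametrized by $y=|x|$. By the Cauchy--Schwarz inequality,
$\|\Phi\|^2_{H^1(I_j)}\le\sum_e\|\phi\|^2_{H^1(e)}$. Summing over $j$ gives
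$\Phi\in\widetilde H^1(\R^+)$, and \eqref{sob} on each $I_j$ shows that $\Phi$ is
bounded.
\end{proof}

\section{Case studies}\label{s:case}

\subsection{The half-line}\label{s:line}
On $[0,\infty)$ take $V=-2\sech^2x$ and $E=-1$. Then $\psi=\sech x$ is an $L^2$
solution of \eqref{EVP} with $\psi'(0)=0$, and $\liminf(V-E)=1$. For $E'<0$ we
have $\rho_a(x;E')=\sqrt{-E'}\,x+O(1)$, so $e^{\rho_a(x;E')}\psi$ lies between two
positive multiples of $e^{(\sqrt{-E'}-1)x}$. It is not in $L^2$ if $E'\le E$, and
it is unbounded if $E'<E$. The ranges of the shift in Theorem \ref{t:main} and
Corollary \ref{c:end} are therefore optimal.

Now replace each segment $[j,j+1]$ by two parallel edges carrying the same $V$ and
$\psi$. The result is a regular braided graph with $a_j=b_j=2$, and $p_v=1$ along
every outgoing path. So the shift must be $E+\delta$ in Theorems \ref{t:path} and
\ref{t:ave} too.

\subsection{The regular tree}\label{s:tree}
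As in \cite[\S4.1]{HM}, take a tree with unit edges and branching number $b\ge2$,
and let $q=1$. Consider the radial solution
\[
\psi(j+s)=\lambda^j\,\frac{\sinh(1-s)+\lambda\sinh s}{\sinh1},
\qquad 0\le s\le1,\quad j=0,1,\dots
\]
It satisfies the Kirchhoff conditions away from the root when
\[
b\lambda^2-(b+1)\lambda\cosh1+1=0 .
\]
The left side changes sign between $\lambda=0$ and $\lambda=1/b$. For the root in
that interval, $\psi$ is positive, and it is in $L^2$ because $b\lambda^2<1$. If
the Kirchhoff condition is wanted at $0$ as well, alter $\psi$ on $|x|<1/2$,
keeping it radial, smooth and positive, so that $\psi'(0)=0$, and put
$V=E+\psi''/\psi$.

With $V_m=V$ the hypotheses of Theorem \ref{t:ave} hold, and $\Psi=\psi$ is
continuous and positive. The product $F_{\rm ave}\Psi$ thus jumps by the factor
$\sqrt b$ at every positive integer, so $\widetilde H^1$ cannot be replaced by
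$H^1$ in that theorem.

\end{document}
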